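# Primordial Gravity Waves and the Stress Tensor Fluctuations of General Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the order $G^2$ correction to the inflationary tensor power spectrum due to a general de Sitter invariant matter sector, which may be massive and strongly self-interacting. The coupling to gravitons is switched on in real time. The fluctuations of the stress tensor and its response to the metric can each give a term which grows with the duration of inflation. We show that their sum is a shift of the Planck mass, and we bound the remaining dependence on the switching. The shift is fixed by the response of the vacuum to a constant homogeneous shear. We evaluate it in closed form for Dirac and Proca fields of any mass. The growing reduction of power reported earlier survives only in proportion to the number of gravitons present initially.

## I. Introduction

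Quantum matter corrects the spectrum of primordial gravity waves in two ways. Its fluctuating stress tensor radiates gravitons, giving a term $P_{22}$, and its mean stress responds to the gravitons, giving a term $P_{13}$. The first term was studied for conformal fields in Ref. [1]. Hsiang, Ford, Ng and Wu [2] included both, and turned on the coupling with a switching function near a conformal time $\eta_0$. They obtained a fractional reduction of power of order $GH^2k|\eta_0|$. Fröb, Roura and Verdaguer [3], using an $i\epsilon$ prescription for a conformal scalar, had found no such growth. Baumgart and Sundrum [4] later showed that this prescription agrees in perturbation theory with an exponential switching of the Hamiltonian, in the limit of infinitely slow switching.

Other work has treated the loop one field at a time. Logarithmic terms are known for massless fields [5], and massive fermion loops have been estimated with a cutoff [6]. Ballesteros, Gambín Egea and Riccardi [7] renormalized the scalar loop, including its finite part. Most recently, Firouzjahi and Sheikhahmadi [8] evaluated it in de Sitter spacetime for a minimally coupled scalar of any mass.

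The purpose of this paper is to treat general matter and general smooth switching together. Under the three assumptions stated in Sec. III A, the late-time spectrum, summed over polarizations, is

$$
\mathcal P=\frac{2\kappa^2H^2}{\pi^2}\Big[1-\kappa^2\,\delta M^2+\kappa^2H^2\,O\big((k|\eta_0|)^{-2r}\big)\Big],\qquad \kappa^2=8\pi G. \tag{1}
$$

Here $r\ge1$ is the order to which the switching function approaches unity at late times. The constant $\delta M^2$ is defined by the anisotropic stress $-3H\,\delta M^2\sigma_{ij}$ which a small constant shear $\sigma_{ij}$ induces in the vacuum. Equation (1) holds to order $G^2$ and is exact in the matter self-couplings. As in Refs. [2,3], graviton loops are omitted. The shear formula replaces nested loop integrals by a homogeneous problem, which we solve for spins $0$, $\frac12$ and $1$. To our knowledge, the general formula and the results for massive spin $\frac12$ and spin $1$ are new.

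Section II introduces the switching and the free modes, and Sec. III describes the matter. Equation (1) is derived in Sec. IV. Section V identifies the growing term, and Sec. VI gives the closed forms. The results are summarized in Sec. VII. Some bounds on mode functions are proved in the Appendix.

## II. Switching Functions and Free Gravitons

### A. The switched action

Write the metric as

$$ds^2=a^2\,[-d\eta^2+(e^\gamma)_{ij}\,dx^idx^j],\qquad a=-1/(H\eta),$$

with $\gamma_{ij}$ transverse and trace-free. Here $H$ is the actual expansion rate, including the effect of the vacuum energy. Following Ref. [2] we replace $\kappa$ by $\kappa g(\eta)$, but we do so once, in the action:

$$
S=\frac12\int d^4x\,a^4\,h_{ij}\Box h_{ij}+S_m[\gamma],\qquad \gamma_{ij}=2\kappa\,g(\eta)\,h_{ij}. \tag{2}
$$

The operator $\Box$ is the scalar wave operator. For $g=1$ the first term is the quadratic Einstein action. The term $S_m$ contains the matter, its counterterms, and any terms quadratic in the curvature.

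We take $g$ to be smooth, and to vanish with its derivatives faster than any power as $\eta\to-\infty$. We require, for some $r\ge1$,

$$
\big|(\eta\,\partial_\eta)^j(g-1)\big|\le C_j\,|\eta/\eta_0|^r,\qquad j=0,1,2,\dots \tag{3}
$$

The exponential and compactly supported $C^\infty$ functions of Ref. [2], at fixed shape, have $r=1$. The Gaussian has $r=2$. So does the Lorentzian if it is cut off smoothly at an arbitrarily early time, with $C_j$ independent of that time. If $g=1$ for $|\eta|$ below a fixed fraction of $|\eta_0|$, then every $r$ is allowed.

### B. Modes and the power spectrum

Consider one polarization $e_{ij}$, with $e_{ij}e_{ij}=1$, and one wavenumber $k$. Let $x=-k\eta$, and set $H=k=1$ until they are needed. Then

$$
\Box=-x^2\partial_x^2+2x\partial_x-x^2,\qquad (F_1,F_2)=\int_0^\infty\frac{dx}{x^4}\,F_1F_2 ,
$$

and $\Box$ is symmetric in this bilinear form. The Bunch-Davies solution of $\Box f_\lambda=\lambda f_\lambda$ is $f_\lambda=x\chi_\lambda$, where

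$$
\chi_\lambda''+\omega^2\chi_\lambda=0,\qquad \omega^2=1+\frac{\lambda-2}{x^2},\qquad \chi_\lambda\sim \frac{e^{ix}}{\sqrt2}\quad(x\to\infty). \tag{4}
$$

The retarded inverse of $\lambda-\Box$ has the kernel

$$
G_\lambda(x,x')=2\theta(x'-x)\,\mathrm{Im}\big[f_\lambda^*(x)f_\lambda(x')\big]. \tag{5}
$$

The graviton mode is the case $\lambda=0$. Up to a phase it is $u=(1-ix)e^{ix}/\sqrt2$.

At one loop the equal-time spectrum is singular at any finite time [3]. We therefore measure a time average,

$$\bar h=\int \frac{dx}{x}\,\varphi(x/x_r)\,h(x),$$

where $\varphi$ is real, smooth, supported in $[1,2]$, and satisfies $\int\varphi(y)\,dy/y=1$. The late-time spectrum is the limit $x_r\to0$. The free spectrum is $P_{11}=|\bar u|^2\to\frac12$, which corresponds to $\mathcal P=2\kappa^2H^2/\pi^2$.

We will need two real functions,

$$
A(x)=\int\frac{dx'}{x'}\,\varphi(x'/x_r)\,G_0(x',x),\qquad B(x)=2\,\mathrm{Re}\,[\bar u^*u(x)].
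$$

The function $A$ vanishes for $x<x_r$ and equals $2\,\mathrm{Im}[\bar u^*u]$ for $x>2x_r$. Because $\mathrm{Im}\,u=O(x^3)$, both $A$ and $\mathrm{Im}[\bar u^*u]$ are $O(x^3)$ for bounded $x\ge x_r$, uniformly in $x_r$. The same is true after applying any power of $D=x\partial_x$.

## III. Effects of a General Matter Sector

### A. Fluctuations and response

Let $T=e_{ij}T^i{}_j$ be the Fourier component of the stress tensor which couples to our mode. We assume that the matter is in a de Sitter invariant state with the following properties.

**(a) Spectral representation.** The correlation function is

$$
\langle T(x)T^\dagger(x')\rangle=\int_{\lambda\ge2} d\rho(\lambda)\,f_\lambda(x)f_\lambda^*(x'), \tag{6}
$$

where $\rho$ is a positive measure of at most polynomial growth.

This is the helicity-two part of the Källén-Lehmann representation of the stress tensor [9]. Only spin-two states contribute, and their mixed helicity-two components obey the scalar equation with squared mass $\lambda H^2$. The lower limit is the unitarity bound of Higuchi [10]. We exclude a second massless graviton in the matter sector.

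**(b) Covariant renormalization.** The linear response is causal, and its contact terms are de Sitter invariant differential operators.

Write the response as $\delta\langle T^i{}_j\rangle=\frac12\Sigma\gamma_{ij}$. At distinct times $\Sigma$ is given by the commutator, and so equals $\int d\rho\,G_\lambda$. On transverse trace-free modes the contact terms are polynomials in $\Box$. Choosing an integer $p\ge2$ with $\int d\rho\,\lambda^{-2p}<\infty$, we thus have

$$
\Sigma=Q(\Box)+\int d\rho\,\lambda^{-2p}\,\Box^pG_\lambda\Box^p , \tag{7}
$$

with $Q$ a real polynomial.

**(c) No graviton mass.** We assume $Q(0)=0$.

A constant $\gamma_{ij}$ is a linear change of spatial coordinates. Assumption (c) says that once such a perturbation has been turned on, the anisotropic stress relaxes to zero. For free fields this holds because each mode merely acquires a rescaled momentum. The role of this residual symmetry in tensor loops is discussed in Ref. [11].

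We define

$$\delta M^2=Q'(0).$$

Raising $p$ changes $Q(z)$ only at order $z^{2p}$, so this number does not depend on $p$.

### B. The response to a constant shear

Let a homogeneous perturbation be turned on smoothly, after which $\gamma_{ij}=2\sigma_{ij}t$. Here $t$ is comoving time and $\sigma_{ij}$ is constant and trace-free. After the switch-on, $\Box\gamma_{ij}=-6H\sigma_{ij}$ and $\Box^2\gamma_{ij}=0$. The nonlocal term in Eq. (7) is therefore sourced only during the switch-on.

At zero momentum the retarded kernel is $e^{-3\tau/2}\sin(\nu\tau)/\nu$, where $\tau=t-t'$ and $\nu^2=\lambda-\frac94$. For $\lambda\geq2$ it is bounded by $\tau e^{-\tau}$. The nonlocal term decays, and the trace-free stress tends to

$$
\langle T^i{}_j\rangle_{\rm TF}=-3H\,\delta M^2\,\sigma_{ij}. \tag{8}
$$

This is a Kubo formula, in which $\frac32H\,\delta M^2$ is the shear viscosity of the vacuum. The retarded integrals converge at early times, so in using Eq. (8) we may take the shear to have always been present.

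## IV. The Combined Power Spectrum

The equation of motion from Eq. (2) is

$$-\Box h=\kappa g\,[\,T+\kappa\Sigma(gh)\,].$$

Fluctuations of the response about its mean do not contribute at our order. We iterate this equation and take the variance of $\bar h$ in the graviton vacuum. The result is $P_{11}+P_{22}+P_{13}$, with

$$
P_{22}=\kappa^2\!\int d\rho\,\big|(gA,f_\lambda)\big|^2,\qquad P_{13}=\kappa^2\big(gA,\Sigma\,gB\big). \tag{9}
$$

Let $\varepsilon=1/(k|\eta_0|)\le1$ and $x_r\le\frac14$. All integrals will be divided at a point $X\ge1$, fixed in the Appendix. Neither $X$ nor the constants in the estimates depend on $\varepsilon$, $x_r$ or $\lambda$.

We call a function $s(x)$ on $x\ge X$ an *amplitude of size $\delta$* if it decreases rapidly with its derivatives and obeys $|D^js|\le C'_j\,\delta\,x^q$ for all $j$, with a fixed $q$. Repeated integration by parts gives

$$
\int_X^\infty e^{2ix}s\,dx=O(\delta). \tag{10}
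$$

For $n\ge1$ define $v_n=\Box^n(g\,\bar u^*u)$. Since $\Box u=0$, we may replace $g$ by $g-1$ in this definition. Equation (3) then gives

$$
v_n=O(\varepsilon^rx),\qquad \mathrm{Im}\,v_n=O(\varepsilon^rx^4)\qquad (x_r\le x\le X). \tag{11}
$$

For $x\ge X$, $v_n$ is $e^{ix}$ times an amplitude of size $\varepsilon^r$. Note that $\Box^n(gB)=2\,\mathrm{Re}\,v_n$. The function $\Box^n(gA)$ equals $2\,\mathrm{Im}\,v_n$ for $x>2x_r$, is $O(x^3)$ in the window $[x_r,2x_r]$, and vanishes for $x<x_r$.

### A. The nonlocal part

Put $J=\Box^p(gA)$, $v=v_p$ and $f=f_\lambda$. We have $(gA,f)=\lambda^{-p}(J,f)$. Hence $P_{22}$ and the nonlocal part of $P_{13}$ add to $\kappa^2\int d\rho\,\lambda^{-2p}N_\lambda$, where

$$
N_\lambda=|(J,f)|^2+\big(J,\,G_\lambda\,2\,\mathrm{Re}\,v\big).
$$

We order the two times in the first term, as in the commutator form of perturbation theory [12]. With Eq. (5) this gives

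$$
N_\lambda=\int_{x<x'}\frac{dx\,dx'}{x^4x'^4}\,J(x)\Big\{2J(x')\,\mathrm{Re}[f^*(x)f(x')]+4\,\mathrm{Re}\,v(x')\,\mathrm{Im}[f^*(x)f(x')]\Big\}.
$$

The Appendix shows that, for $\lambda\geq 2$ and $x<x'$,

$$
|f(x)|\le x,\qquad \big|\mathrm{Im}[f^*(x)f(x')]\big|\le\tfrac12\,x\,x'^2 . \tag{12}
$$

Replacing $J(x')$ by $2\,\mathrm{Im}\,v(x')$ changes the integrand only when both times lie in the window. By Eq. (12) the error is $O(x_r^2)$. The two terms in braces then combine, and

$$
N_\lambda=4\int_0^\infty\frac{dx}{x^4}\,J\,\mathrm{Im}[f^*Y]+O(x_r^2),\qquad Y(x)=\int_x^\infty\frac{dx'}{x'^4}\,f\,v . \tag{13}
$$

This is the cancellation between fluctuation and response. Each term separately contains the product $f^*v$ at the earlier time, whose phase can be nearly stationary. Their sum contains only $fv$, in which the two frequencies add.

It follows, as shown in the Appendix, that $Y(X)=O(\varepsilon^r)$ and that for $x\ge X$

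$$
x^{-4}\,v f^*Y=e^{2ix}s+O(\varepsilon^{2r}x^{-2}), \tag{14}
$$

where $s$ is an amplitude of size $\varepsilon^{2r}$.

Consider first the range $x>X$, where $J=2\,\mathrm{Im}\,v$. We use the identity $2\,\mathrm{Im}\,v\,\mathrm{Im}\,w=\mathrm{Re}(vw^*)-\mathrm{Re}(vw)$ with $w=f^*Y$, together with $Y'=-x^{-4}fv$. This range contributes

$$
2|Y(X)|^2-4\,\mathrm{Re}\int_X^\infty\frac{dx}{x^4}\,vf^*Y=O(\varepsilon^{2r}),
$$

by Eqs. (10) and (14).

For $x_r\le x<X$, Eqs. (11) and (12) give

$$
\big|\mathrm{Im}[f^*Y]\big|\le x|Y(X)|+C\varepsilon^r\!\int_x^X\frac{dx'}{x'^4}\,\big(x\,x'^3+x\,x'^5\big)=O\big(\varepsilon^rx\,(1+|\ln x|)\big).
$$

The interval $2x_r<x<X$, where $J=O(\varepsilon^rx^4)$, thus contributes $O(\varepsilon^{2r})$. The window contributes $O(x_r|\ln x_r|)$. In total,

$$
N_\lambda=O(\varepsilon^{2r})+O(x_r|\ln x_r|). \tag{15}
$$

The bound is uniform in $\lambda$, so it survives the integration over $\lambda^{-2p}d\rho$.

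### B. The local part

By assumption (c), $Q(z)$ is $\delta M^2z$ plus multiples of $z^n$ with $n\ge2$. Such a power contributes $(\Box(gA),\,2\,\mathrm{Re}\,v_{n-1})$. By Eq. (11), the range $x<X$ gives $O(\varepsilon^{2r})+O(x_r)$. For $x>X$ the integrand is

$$
2x^{-4}\,\mathrm{Im}(v_1v_{n-1})+2x^{-4}\,\mathrm{Im}(v_1v_{n-1}^*).
$$

The first term is of the form in Eq. (10). For the second, move $n-2$ factors of $\Box$ from $v_{n-1}^*$ to $v_1$. This turns $\int_X^\infty x^{-4}v_1v_{n-1}^*\,dx$ into its complex conjugate, up to boundary terms at $X$ of order $\varepsilon^{2r}$. Its imaginary part is therefore $O(\varepsilon^{2r})$. All of these powers thus obey the bound in Eq. (15).

The linear term is different. Integrating by parts and subtracting $(g^2A,\Box B)=0$, we find

$$
\big(gA,\Box\,gB\big)=\int_0^\infty\frac{dx}{x^2}\Big[g'^2AB+gg'\,(A'B-AB')\Big]. \tag{16}
$$

For $x<X$ we have $g'=O(\varepsilon^r)$ and $AB=O(x^3)$. For $x>X$ we have $AB=2\,\mathrm{Im}(\bar u^{*2}u^2)$, so Eq. (10) applies. The first term in Eq. (16) is therefore $O(\varepsilon^{2r})$.

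In the second term, the Wronskian $x^{-2}(A'B-AB')$ equals $2|\bar u|^2$ for $x>2x_r$ and is bounded in the window. This term is

$$
2|\bar u|^2\int_{2x_r}^\infty gg'\,dx+O(x_r)=-|\bar u|^2+O(x_r),
$$

whatever the shape of $g$.

Adding all the pieces and restoring units, we obtain

$$
\frac{P_{22}+P_{13}}{P_{11}}=-\kappa^2\,\delta M^2+\kappa^2H^2\Big[O(\varepsilon^{2r})+O(x_r|\ln x_r|)\Big]. \tag{17}
$$

The constants depend on the matter theory, on $\varphi$, and on finitely many of the $C_j$. The limits $\eta_0\to-\infty$ and $x_r\to0$ can be taken in either order, and the second gives Eq. (1).

## V. Conformal Matter and Excited Gravitons

The separate terms in Eq. (9) do grow. For conformal matter,

$$
\langle T(x)T^\dagger(x')\rangle=\frac{c}{8\pi^2}\,x^4x'^4\int_1^\infty d\omega\,(\omega^2-1)^2e^{i\omega(x-x')}.
$$

The central charge is $c=\frac1{120}$, $\frac1{20}$ and $\frac1{10}$ for scalar, Dirac and Maxwell fields, respectively. For the Maxwell field, the real part is the correlation function of Ref. [2] in our normalization.

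Let $g$ be a fixed function of $\eta/\eta_0$, smooth up to $\eta=0$. As $x_r\to0$ we have $A\to\sin x-x\cos x$, and

$$
P_{22}=\frac{c\,\kappa^2}{8\pi^2}\int_1^\infty d\omega\,\Big|\int_0^\infty dx\,F\,e^{i\omega x}\Big|^2,\qquad F=(\partial_x^2+1)(gA)=2(xg)'\sin x+g''A .
$$

The term $g''A$ has $L^2$ norm $O(\varepsilon^{1/2})$. The $e^{ix}$ part of $\sin x$ gives a transform which is $O(1/\omega)$. By Plancherel's theorem, the $e^{-ix}$ part contributes

$$\pi\int_0^\infty[(xg)']^2dx=\pi\int_0^\infty x^2g'^2dx$$

to the $\omega$ integral, and this is of order $1/\varepsilon$. Thus

$$
\Gamma\equiv\frac{P_{22}}{P_{11}}=2c\,GH^2k\int_{-\infty}^0 d\eta\,\eta^2(\partial_\eta g)^2\,\big[1+O(\varepsilon^{1/2})\big]. \tag{18}
$$

By Eq. (17), $P_{13}$ contains the same growing term with the opposite sign.

In Ref. [2] the two vertices carry weights $g^2$ and $g^2$ in $P_{22}$, but $g^2$ and $g$ in $P_{13}$. The action (2) gives the same weights in both. In addition, derivatives of $g$ were dropped from $P_{22}$ in that reference, although $xg'$ is as large as $g$. Equation (13) depends on having equal weights and on keeping these derivatives.

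Now suppose that the mode initially contains $n_k$ gravitons on average, with random phases and uncorrelated with the matter. This multiplies $P_{11}$ and $P_{13}$ by $1+2n_k$ and leaves $P_{22}$ unchanged. For any matter sector, and up to the errors in Eq. (17),

$$
P=P_{11}\big[(1+2n_k)(1-\kappa^2\delta M^2)-2n_k\Gamma\big],\qquad \Gamma\ge0, \tag{19}
$$

where $P_{11}$ is the vacuum value. For the Maxwell field and $g=e^{\eta/|\eta_0|}$, Eq. (18) gives $\Gamma\simeq GH^2k|\eta_0|/20$. The last term of Eq. (19) therefore has the sign and scaling found in Ref. [2]. It describes the absorption of gravitons which were already present.

## VI. Specific Choices of Matter

We now evaluate Eq. (8) for free fields, regulating in $d$ space dimensions. A physical momentum obeys $\dot{\mathbf P}=-(H+\sigma)\mathbf P$. Let

$$\mathbf n=\mathbf P/P,\qquad \sigma_{nn}=\mathbf n\cdot\sigma\mathbf n,\qquad \boldsymbol\sigma_\perp=\sigma\mathbf n-\sigma_{nn}\mathbf n .$$

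To first order in the shear, $P$ redshifts at the constant rate $H_n=H+\sigma_{nn}$, and $\dot{\mathbf n}=-\boldsymbol\sigma_\perp$. The angular averages which we need are

$$
\overline{n_in_j\sigma_{nn}}=\frac{2\sigma_{ij}}{d(d+2)},\qquad \overline{n_{(i}\sigma_{\perp j)}}=\frac{\sigma_{ij}}{d+2}. \tag{20}
$$

Mode averages depend on time only through $P$. Under $\int d^dP$, their time derivative is therefore equivalent to multiplication by $d\,H_n$.

Let $\phi$ be the normalized solution of $\ddot\phi+(P^2+K)\phi=0$ with positive frequency in the past, where $P\propto e^{-Ht}$. Define

$$I_j(K,H)=\int\frac{d^dP}{(2\pi)^d}\,P^j|\phi|^2 .$$

These are standard de Sitter coincidence limits [13]. Near $d=3$,

$$
I_0\doteq\frac{K+H^2/4}{16\pi^2}\big[\Psi(\mu)+\ln H^2\big],\qquad I_2=-\frac{d}{d+1}\Big(K+\frac{d^2H^2}{4}\Big)I_0 , \tag{21}
$$

where $\mu=\sqrt K/H$ and $\Psi(\mu)=\psi(\frac12+i\mu)+\psi(\frac12-i\mu)$, with $\psi$ the digamma function. The sign $\doteq$ means equality up to a polynomial, which contains the pole. Derivatives $\partial_HI_j$ are taken at fixed $K$.

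In $\delta M^2$ the omitted polynomials are linear in $m^2$ and $H^2$. They renormalize $G$ and the Lagrangian terms $c_1R^2+c_2C^2$, where $C^2$ is the square of the Weyl tensor. These two terms add $48c_1H^2\Box$ and $4c_2\Box(\Box-2H^2)$ to $\Sigma$, so

$$
\delta M^2=(48c_1-8c_2)H^2+\sum_{\rm fields}\delta M_s^2 , \tag{22}
$$

where $s$ is the spin. We define $G$, $c_1$ and $c_2$ to be the flat space couplings at momenta far below the masses. The large-$m$ expansion of the regulated stress is the variation of the local effective action. Our definition therefore fixes each polynomial by the condition that $\delta M_s^2\to0$ as $m/H\to\infty$.

We will use the abbreviations

$$
L=\Psi(\mu)+\ln(H^2/m^2),\qquad W=2-\mu\Psi'(\mu).
$$

For bosons let $y=\mu^2+\frac14$. The polynomials are then found from $\Psi=\ln y-\frac1{3y}-\frac1{15y^2}-\frac8{315y^3}-\cdots$.

### A. Scalar field

For curvature coupling $\xi$, the mode multiplied by $a^{d/2}$ is the oscillator above, with $K=m^2+\xi R-d^2H^2/4$ and redshift rate $H_n$. We assume $m^2+\xi R>0$.

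The trace-free stress has a part from $P_iP_j|\phi|^2$. It also has a part $\xi I_0$ times the trace-free Einstein tensor, which is $d\,H\sigma_{ij}$. Equations (8) and (20) give

$$
\delta M_0^2\doteq-\frac{2}{45H}\,\partial_HI_2-\xi I_0 . \tag{23}
$$

With $\zeta=12\xi-2$ and $y=m^2/H^2+\zeta$, this becomes

$$
\delta M_0^2=\frac{H^2}{480\pi^2}\Big[\Big(1-\frac52\zeta y\Big)L+y(y+2)W+\frac y6+\frac{13}{30}+\frac56\zeta(3\zeta-1)\Big]. \tag{24}
$$

For $\xi=0$, Eq. (23) reproduces the combination of moments in Eq. (4.18) of Ref. [8], with the same coefficient in four dimensions. There it was obtained from the nested in-in integrals, so this is an independent test of Eqs. (1) and (8).

### B. Dirac field

After the factor $a^{d/2}$ is removed, a mode has the Hamiltonian $\boldsymbol\alpha\cdot\mathbf P+\beta m$, and it contributes $\alpha_{(i}P_{j)}$ to the stress. Take axis 1 along $\mathbf n$ and axis 2 along $\boldsymbol\sigma_\perp$. In the frame which rotates with $\mathbf n$, the Hamiltonian is

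$$
P\alpha_1+\beta m-\tfrac i2\sigma_\perp\alpha_1\alpha_2=P\alpha_1+\beta\big(m+\tfrac12\sigma_\perp\Lambda\big),\qquad \Lambda=-i\beta\alpha_1\alpha_2 .
$$

The matrix $\Lambda$ commutes with $\alpha_1$ and $\beta$, and $\Lambda^2=1$. The rotation thus only shifts the mass by $\pm\frac12\sigma_\perp$ in two decoupled sectors. Since $\alpha_2=i\alpha_1\beta\Lambda$, we have, summed over both sectors,

$$
\langle\alpha_2\rangle=\tfrac12\sigma_\perp\,\partial_m\langle i\alpha_1\beta\rangle .
$$

The shifts cancel in $\langle\alpha_1\rangle$ at first order.

Let $\mathcal S(m,H)$ be the de Sitter condensate, which is the momentum integral of $\langle\beta\rangle$. Without shear, the equations of motion are

$$\partial_t\langle\beta\rangle=2P\langle i\alpha_1\beta\rangle,\qquad \partial_t\langle P\alpha_1+\beta m\rangle=-HP\langle\alpha_1\rangle .$$

Hence the momentum integrals of $P\langle i\alpha_1\beta\rangle$ and $P\langle\alpha_1\rangle$ are $d\,H\mathcal S/2$ and $-d\,m\mathcal S/(d+1)$, respectively. We evaluate the second at $H_n$ and use Eq. (20) to find

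$$
\langle T^i{}_j\rangle_{\rm TF}=\frac{\sigma_{ij}}{d+2}\Big[-\frac{2m}{d+1}\,\partial_H\mathcal S+\frac{d\,H}{4}\,\partial_m\mathcal S\Big],\qquad \delta M_{1/2}^2\doteq\frac{m}{30H}\,\partial_H\mathcal S-\frac1{20}\,\partial_m\mathcal S .
$$

The condensate is [13]

$$\mathcal S\doteq-\frac{m(m^2+H^2)}{4\pi^2}\big[\Psi(\mu)+\ln H^2\big].$$

For fermions we take $\mu=m/H$, $y=\mu^2$, and

$$\Psi=\psi(1+i\mu)+\psi(1-i\mu)=\ln y+\frac1{6y}+\frac1{60y^2}+\frac1{126y^3}+\cdots .$$

The result is

$$
\boxed{\ \delta M_{1/2}^2=\frac{H^2}{240\pi^2}\Big[(5y+3)L-(y+1)(2y+3)W+\frac{2y}{3}+\frac{29}{30}\Big].\ } \tag{25}
$$

### C. Proca field

In an orthonormal frame, with the factor $a^{d/2}$ removed, a mode has the Hamiltonian

$$
\tfrac12\Big[\mathbf E^2+\frac{P^2E_n^2}{m^2}+P^2\mathbf A_T^2+m^2\mathbf A^2\Big]+\mathbf E\cdot(b-\sigma)\mathbf A,\qquad b=\Big(\frac d2-1\Big)H .
$$

The subscripts $n$ and $T$ denote parts along and transverse to $\mathbf n$. Passing to the rotating frame adds $A_n\boldsymbol\sigma_\perp\!\cdot\mathbf E_T-E_n\boldsymbol\sigma_\perp\!\cdot\mathbf A_T$. The total mixing term is then $-2E_n\boldsymbol\sigma_\perp\!\cdot\mathbf A_T$.

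Put $q=E_n/m$. Hamilton's equations give

$$\mathbf E_T=\dot{\mathbf A}_T-(b-\sigma_T)\mathbf A_T,\qquad mA_n=-\dot q-(b-\sigma_{nn})q ,$$

where $\sigma_T$ is the transverse block of $\sigma$. They also show that $\phi=(q,\mathbf A_T)$ obeys the oscillator equation, with a constant symmetric matrix $K$ whose blocks are

$$
K_{nn}=m^2-(b-\sigma_{nn})^2,\qquad K_T=m^2-(b-\sigma_T)^2,\qquad K_{nT}=-2m\boldsymbol\sigma_\perp .
$$

The momentum integrals of the symmetrized products $\phi\phi$, $\phi\dot\phi$ and $\dot\phi\dot\phi$ are the matrix functions $I_0$, $\frac d2H_nI_0$ and $(K+\frac{d^2}2H_n^2)I_0+I_2$.

Up to a multiple of $\delta_{ij}$, the stress is

$$-E_iE_j+P^2\big(n_in_j\mathbf A_T^2+A_{Ti}A_{Tj}\big)+m^2A_iA_j .$$

After the radial integration, and with $I_j$ evaluated at $H_n$, its blocks are

$$
\begin{aligned}
T_{TT}&=d\,H_n\big(b-\sigma_T-\tfrac d2H_n\big)I_0(K_T),\\
T_{nn}&=I_2(K_{nn})+\mathrm{tr}\,I_2(K_T)+d\,H_n\big(b-\sigma_{nn}+\tfrac d2H_n\big)I_0(K_{nn}),\\
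T_{nT}&=2d\,Hm^2\,\boldsymbol\sigma_\perp\,\partial_KI_0 .
\end{aligned}
$$

We expand to first order, using $\mathrm{tr}\,\sigma_T=-\sigma_{nn}$. We then average with Eq. (20), which implies $\overline{\sigma_T}=(d^2-2)\sigma/[d(d+2)]$. At $d=3$, where $K=m^2-H^2/4$, this gives

$$
\delta M_1^2\doteq-\frac1{15}\Big[\frac2H\,\partial_HI_2+3I_0+6H\,\partial_HI_0+12K\,\partial_KI_0\Big].
$$

Inserting Eq. (21), with $y=m^2/H^2$, we obtain

$$
\boxed{\ \delta M_1^2=\frac{H^2}{160\pi^2}\Big[(1-5y)L+y(y+2)W+\frac y6-\frac{37}{30}\Big].\ } \tag{26}
$$

The poles of $L$ and $W$ at $y=0$ cancel, both here and in Eq. (24).

### D. Limits and estimates

For $m\gg H$, and with $\xi=0$ for the scalar, Eqs. (24)–(26) give

$$
\delta M_0^2\simeq\frac{37H^4}{2520\pi^2m^2},\qquad \delta M_{1/2}^2\simeq-\frac{71H^4}{20160\pi^2m^2},\qquad \delta M_1^2\simeq-\frac{H^4}{560\pi^2m^2}. \tag{27}
$$

Heavy Dirac and Proca fields therefore increase the power, while a heavy minimally coupled scalar reduces it.

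These numbers can be checked against the six-derivative heat kernel coefficient $a_3$ [14]. The effective Lagrangian contains $\pm\,\mathrm{tr}\,a_3/(32\pi^2m^2)$, with the lower sign for fermions. The part of $\mathrm{tr}\,a_3$ which affects $Q'(0)$ has the form $s_1(R/12)^3+s_2(R/12)C^2$, with the following values.

| Field | $s_1$ | $s_2$ |
|---|---|---|
| Minimal scalar | $74/63$ | $37/2520$ |
| Dirac | $31/315$ | $-1/126$ |
| Proca | $-10/21$ | $-19/840$ |

This Lagrangian gives $\delta M^2=\pm(\frac12s_1-8s_2)H^4/(32\pi^2m^2)$, which agrees with Eq. (27) in all three cases.

For a conformal theory, the only scale apart from $H$ comes from the running of $c_2$. Equation (22) then gives

$$\delta M^2=\frac{cH^2}{4\pi^2}\ln\frac{H^2}{\mu_0^2},$$

with the local constants absorbed in $\mu_0$. This is the form of correction found in Ref. [3]. The massless limits of Eq. (25), and of Eq. (24) at $\xi=\frac16$, reproduce this coefficient.

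For a light Dirac field our result also fixes the constant. With $\gamma_E$ denoting Euler's constant,

$$
\frac{\Delta\mathcal P}{\mathcal P}\simeq-\frac{GH^2}{10\pi}\Big[\ln\frac{H^2}{m^2}-2\gamma_E-\frac{151}{90}\Big].
$$

For $GH^2=10^{-10}$ and $m=10^{-10}H$, this is about $-1.4\times10^{-10}$ per species, however long inflation lasts.

## VII. Summary and Discussion

We have shown that, at order $G^2$, any matter sector obeying assumptions (a)–(c) multiplies the vacuum tensor spectrum by $1-8\pi G\,\delta M^2$. The constant $\delta M^2$ is fixed by the shear response in Eq. (8). It is given in closed form by Eqs. (24)–(26) for free fields of spin up to one.

The dependence on the switching falls at least as fast as $(k|\eta_0|)^{-2}$. It falls faster than any power if the switching is completed well before horizon exit. The conclusion reached in Ref. [3] for a conformal scalar therefore extends to general matter, and does not rely on a complex time contour. The growing term of Ref. [2] appears only when the mode is initially occupied, as in Eq. (19).

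The derivation has some limits. It uses an exact de Sitter background, omits graviton loops, and requires a smooth switching which enters through the action. For interacting matter, (a)–(c) are assumptions about the state which we have not derived from a Lagrangian. Equation (17) concerns the order $G^2$ term, and is physically reliable when the momentum of the mode at switch-on is below the cutoff of the effective theory. Finally, the total correction contains the couplings $c_1$ and $c_2$, which must be measured or supplied by a more complete theory.

## Appendix: Bounds on the Mode Functions

Throughout, $\lambda\ge2$, so that $\omega\ge1$ and $\omega'\le0$ in Eq. (4).

**Proof of Eq. (12).** For any solution $w$ of the mode equation, the quantity $\mathcal E=|w|^2+|w'|^2/\omega^2$ obeys

$$\mathcal E'=-2\omega'|w'|^2/\omega^3\ge0 .$$

For $w=\chi_\lambda$ we have $\mathcal E(\infty)=1$. Hence $|\chi_\lambda|\le1$, which is the first bound.

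Now take $w(x)=\mathrm{Im}[\chi_\lambda^*(x)\chi_\lambda(x')]$, which vanishes at $x'$ with slope $-\frac12$. As $x$ decreases from $x'$, the function $|w|$ is concave until its next zero, so $|w|\le\frac12(x'-x)$ on that interval. The subsequent maxima of $|w|$ are no larger than the first, because $\mathcal E$ is monotonic. The inequality therefore holds for all $x<x'$, and it gives the second bound.

**A uniform adiabatic approximation.** Define

$$\Omega_0=\omega,\qquad \Omega_{j+1}^2=\omega^2-\frac{\Omega_j''}{2\Omega_j}+\frac{3\Omega_j'^2}{4\Omega_j^2}.$$

The functions $D^n\ln\omega$, for $n\geq1$, are bounded independently of $\lambda$. The last two terms of the recursion are $x^{-2}$ times a polynomial in $D\ln\Omega_j$ and $D^2\ln\Omega_j$. By induction there are numbers $X_j\geq1$, independent of $\lambda$, such that for $x\ge X_j$

$$
\Omega_j\ge\tfrac12,\qquad \Omega_j/\omega=1+O(x^{-2}),\qquad \Omega_{j+1}^2-\Omega_j^2=O(x^{-2j-2}).
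$$

The last two estimates also hold after applying powers of $D$.

The function $(2\Omega_j)^{-1/2}\exp(i\int\Omega_j\,dx)$ solves Eq. (4) with $\omega^2$ shifted by $\Omega_j^2-\Omega_{j+1}^2$. The Liouville-Green error bound [15] states that there is an exact solution which differs from it by a relative error of at most

$$\exp\Big(\int_x^\infty\frac{|\Omega_{j+1}^2-\Omega_j^2|}{\Omega_j}\,dx'\Big)-1=O(x^{-2j-1}).$$

Since $\Omega_j-1$ is integrable at infinity, this solution is $\chi_\lambda$, up to a constant phase.

**Proof of Eq. (14).** The function $v$ is $e^{ix}$ times an amplitude of size $\varepsilon^r$. Its exponent $q$ depends only on $r$ and $p$, and we may take it to be a positive integer. Choose $j=q$, $X=X_q$ and $\Omega=\Omega_q$, and insert the approximation above into $Y$.

The main term has the phase $\Theta=x+\int\Omega\,dx$, for which $\Theta'>1$ and $|D^n\Theta'|\le C''_n\Theta'$. An integration by parts replaces an amplitude $s$ by $i(s/\Theta')'$, which lowers its exponent by one. After $2q$ steps, and including the error of the approximation, we have

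$$
Y=e^{i\Theta}\tilde s+O(\varepsilon^rx^{-q-2}),
$$

where $\tilde s$ is an amplitude of size $\varepsilon^r$ with exponent at most $q$. In particular, $Y(X)=O(\varepsilon^r)$.

On multiplying by $x^{-4}vf^*=x^{-3}v\chi_\lambda^*$, the phases $\int\Omega\,dx$ cancel and leave $e^{2ix}$. The error terms are $O(\varepsilon^{2r}x^{-2})$. This is Eq. (14).
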